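# Exponential Tail of the Level Spacing Distribution at the Anderson Transition from Scale Invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability $I(s)$ that neighboring levels of the Anderson Hamiltonian are more than $s$ mean spacings apart is studied analytically, in any dimension $d$ and for all three Wigner–Dyson classes. We prove a finite-size inequality which transfers a spectral gap from a small sample to an arbitrarily large one. The cost per copy is controlled by two dimensionless numbers, one measuring the spreading of wave packets relative to $t^{1/d}$, the other the sensitivity of levels to boundary conditions. If both stay bounded at the transition, as the scaling picture predicts, then $e^{-A_+s}\le I(s)\le e^{-A_-s}$ at large $s$, with size-independent constants. Under this assumption the exponent in $\ln I(s)\propto -s^\alpha$ is exactly $\alpha=1$.

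---

The energy levels of a disordered metal repel each other as in random-matrix theory, while those of an Anderson insulator are uncorrelated. At the transition between the two phases one finds a third statistics, independent of the system size [1,2]. The three cases are conveniently distinguished by the probability $I(s)$ that a spacing exceeds $s$ times the mean spacing $\Delta$. For large $s$ one writes

$$\ln I(s)\simeq -A_c\,s^{\alpha},\tag{1}$$

with $\alpha=2$ in the metal and $\alpha=1$ in the insulator.

Two values were proposed for the critical point. References [1,2] argued for $\alpha=1$, because the Thouless energy is of the order of $\Delta$. A plasma model of the levels gave instead $\alpha=1+1/(d\nu)$, where $\nu$ is the correlation length exponent [3], and early simulations agreed [4]. Zharekeshev and Kramer then diagonalized cubes of up to $100^3$ sites and found $\alpha=1.0\pm0.1$ and $A_c=1.9\pm0.1$ [5]. They conjectured that the tail is exponential also for unitary and symplectic symmetry.

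Exponential tails have been derived for solvable matrix ensembles which imitate the critical statistics [6], whereas simulations with long-range hopping were fitted with $\alpha>1$ [7]. Scaling arguments give a linear number variance [8], but the variance does not determine the probability of an empty interval. For the Anderson Hamiltonian itself, Poisson statistics is proved in the localized regime [9], and Wigner–Dyson statistics for disorder vanishing as a power of the size [10]. We know of no controlled derivation of the critical tail.

The difficulty is to show that large gaps are not too rare. One would like to divide a cube of size $L$ into about $s$ blocks of size $\ell\sim Ls^{-1/d}$ and require a gap in each. At the transition, however, neighboring blocks are strongly coupled. Separating them by walls, or making their potentials nearly equal, costs a probability per block which vanishes as $\ell\to\infty$.

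In this Letter we show that the blocks need only agree in a bounded number of low-energy parameters, and that this can be arranged at a bounded cost per block. The resulting inequality is rigorous. It gives $\alpha=1$ under two scaling conditions, Eqs. (3) and (4) below, neither of which refers to large spacings. We do not prove that these conditions hold at the transition.

The Hamiltonian acts on $q$-component wave functions on $\mathbb Z^d$,

$$(H\psi)_x=V_x\psi_x+\sum_{y}t_{xy}\psi_y ,\tag{2}$$

where $y$ runs over the nearest neighbors of $x$. The $V_x$ are independent and uniform in $[-W/2,W/2]$, and the $t_{xy}=t_{yx}^\dagger$ are unitary matrices. We assign to each site the $d$ bonds leaving it in the positive directions. These $d$-tuples of matrices are independent, identically distributed, and independent of $V$. The model of Ref. [5] has $q=1$ and $t_{xy}=1$. Random phases and random SU(2) matrices give the other two symmetry classes.

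We take $W>4d$ and energies $|E|\le E_0<W/2$. For $d=3$ and $W=16.4$ this includes the whole energy range used in Ref. [5]. Distances are measured in the maximum norm, $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and $\chi_\Omega$ projects on a set of sites $\Omega$. Positive constants $C,c$ may change from line to line. Unless stated otherwise they depend only on $d,q,W,E_0$ and a fixed number $n>3d$.

A *sample* of size $L$ is a cube with periodic boundary conditions twisted by phases $\varphi\in[0,2\pi)^d$. Repeating its disorder periodically gives a *crystal*, whose spectrum is the union of the levels of the sample over all $\varphi$. Let $D_L(E)$ be the distance from $E$ to this spectrum.

The two conditions, at energy $E$ and length $\ell$, are

$$\eta\sum_x|x|^n\big\langle\|G_{0x}(E+i\eta)\|_2^2\big\rangle\le B\,\eta^{-n/d}\qquad(\ell^{-d}\le\eta\le1),\tag{3}$$

$$\mathrm{Prob}\{D_\ell(E)>0\}\ge p .\tag{4}$$

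Here $G(z)=(H-z)^{-1}$ belongs to the infinite random system, $B\ge1$ and $p>0$.

Condition (3) says that a wave packet of energy $E$ spreads no faster than $t^{1/d}$ up to the time $\ell^d$. This is the usual dynamical scaling at a transition with finite conductance [11], and it is seen in simulations [12].

Condition (4) says that, with probability at least $p$, no level reaches $E$ when the boundary conditions are twisted. It is a form of the Edwards–Thouless criterion [13]. This probability should tend to one in the insulator, to zero in the metal, and to an intermediate value at the transition. We only need that value to be nonzero. Level curvatures have been studied numerically at the transition [14], but we know of no direct measurement of $p$.

We prove three statements.

*(i) There is a number $A\le C(B/p)^\gamma$, with $\gamma=\gamma(n,d)$, such that the following holds. If $\ell\ge A$ is a multiple of 32 and (3), (4) are satisfied, then for every multiple $L$ of $\ell$*

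$$\mathrm{Prob}\Big\{D_L(E)\ge\frac{pW}{8q\,\ell^{d}}\Big\}\ \ge\ \exp\big[-A\,(L/\ell)^d\big].\tag{5}$$

*(ii) Without assuming (3) or (4), the number $\mathcal N$ of levels of a sample in an interval $U\subset[-E_0,E_0]$ obeys, for $L>17d$ and any $\varphi$,*

$$cL^d|U|\le\langle\mathcal N\rangle\le \frac qW L^d|U|,\qquad \mathrm{Prob}\{\mathcal N=0\}\le e^{-cL^d|U|}.\tag{6}$$

For the third statement fix $\varphi$ and an energy window $J\subset[-E_0,E_0]$. Let $N_J$ be the mean number of levels in $J$, and $\Delta=|J|/N_J$. Define $I(s)$ as $N_J^{-1}$ times the mean number of levels $\lambda_j\in J$ with $\lambda_{j+1}-\lambda_j>s\Delta$. Levels are counted with multiplicity, and the highest one is assigned an infinite spacing.

*(iii) Let $L$ be a power of two. Suppose that (3), (4) hold with the same $B,p$ for all $E\in J$ and all powers of two $\ell$ with $\ell_0\le\ell\le L$. Then*

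$$e^{-A_+s}\le I(s)\le e^{-A_-s}\qquad(s_0\le s\le c_0N_J).\tag{7}$$

*The positive constants $A_\pm,s_0,c_0$ may also depend on $B,p,\ell_0$, but not on $L$, $J$ or $\varphi$.*

Statement (i) is the main new result, and (ii) supplies the easier half of (7). According to scaling, the hypothesis of (iii) describes the critical window, in which the correlation length exceeds $L$. There $N_J\sim L^{d-1/\nu}$ diverges, so (7) holds for all large $s$ in the limit $L\to\infty$.

We begin with two counting facts of the type introduced by Wegner [15]. In a finite system the number $N(E)$ of levels not exceeding $E$ is nonincreasing in each $V_y$. It drops by at most $q$ as $V_y$ runs over the real axis. Let $\xi_y(E)\in[0,q]$ be its drop between $V_y=-W/2$ and $W/2$. Since $\partial\lambda_j/\partial V_y=\|\chi_y\psi_j\|^2$,

$$\int_{-W/2}^{W/2}\mathrm{tr}\,[\chi_y\mathbf 1_U(H)]\,dV_y=\int_U\xi_y(E)\,dE .\tag{8}$$

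Thus the mean local density of states is at most $q/W$.

The second fact concerns the crystal of period $\ell$. Its upper and lower band edges are counted by $\min_\varphi N(E)$ and $\max_\varphi N(E)$. These functions are again monotone in each $V_y$, with total variation at most $q$. Raising $E$ by $\delta$ is equivalent to lowering all $V_y$ by $\delta$. If we lower them one at a time, each step changes the mean count by at most $q\delta/W$. Hence $\mathrm{Prob}\{0<D_\ell<\delta\}\le2q\ell^d\delta/W$, and (4) gives

$$\mathrm{Prob}\{D_\ell\ge\delta\}\ge\frac p2,\qquad \delta=\frac{pW}{4q\ell^d}.\tag{9}$$

The first step towards (5) is to show that a broadening $\eta$ of order $\ell^{-d}$ shields a region from its surroundings, whatever they are. Divide the lattice into cubic cells $\Lambda_a$, $a\in\mathbb Z^d$, of side $b=\ell/32$. Let $\Lambda_a^+$ be the union of the $3^d$ cells with $|a'-a|\le1$, and write $\chi_a,\chi_a^+$ for the two projections. Put $z=E+i\eta$ and $K=\eta b^d$, where $K\ge1$ and $\eta\le1$.

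Consider all $v\ne0$ supported in $\Lambda_a^+$ which satisfy $(H-z)v=0$ at every site at distance less than $b$ from $\Lambda_a$. Let $\theta_a$ be the largest value of $\|\chi_av\|/\|v\|$. It depends only on the disorder in $\Lambda_a^+$. We claim that (3) implies

$$\langle\theta_a^2\rangle\le CB\,K^{1-n/d}.\tag{10}$$

To prove this, embed $\Lambda_a^+$ in the infinite random system. Take such a $v$ with $\|v\|=1$, and put $f=(H-z)v$, so that $\|f\|\le C$. Introduce

$$\eta_j=2^j\eta,\qquad z_j=E+i\eta_j,\qquad R_j=\eta_jG(z_j),\qquad v_j=G(z_j)f$$

for $0\le j\le m$, where $1/2<\eta_m\le1$. Then $v_0=v$ and $\|R_j\|\le1$. Also $\|v_j\|\le1$, since $|\lambda-z|\le|\lambda-z_j|$ for real $\lambda$. The resolvent identity gives $v_j=(1-iR_j)v_{j+1}$.

Let $\Omega_j$ consist of the sites within distance $r_j=bj/(2j+2)$ of $\Lambda_a$, and put $e_j=\|\chi_{\Omega_j}R_j(1-\chi_{\Omega_{j+1}})\|_2$. Splitting $v_{j+1}$ into its parts inside and outside $\Omega_{j+1}$, we get

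$$\|\chi_{\Omega_j}v_j\|\le2\|\chi_{\Omega_{j+1}}v_{j+1}\|+e_j .$$

Because $f$ vanishes on $\Omega_{m+1}$, the last function obeys $\|\chi_{\Omega_m}v_m\|\le e_m\|f\|/\eta_m\le Ce_m$. Therefore

$$\theta_a\le C\sum_{j=0}^m2^je_j .\tag{11}$$

The pairs of sites contributing to $e_j$ are farther apart than $r_{j+1}-r_j=b/[2(j+1)(j+2)]$. By (3),

$$\langle e_j^2\rangle\le\frac{(3b)^d\,B\,\eta_j^{1-n/d}}{(r_{j+1}-r_j)^n}\le CB\,(j+1)^{2n}(2^jK)^{1-n/d}.$$

Minkowski's inequality applied to (11) now leads to the series $\sum_j(j+1)^n2^{j(3-n/d)/2}$. It converges for $n>3d$, which proves (10).

The second step is deterministic. We attach to each cell a label, taken from a finite set, so that the labels approximately determine the distance $D$ from $E$ to the spectrum. Let $R=\eta(H-z)^{-1}$ for an arbitrary configuration of the disorder on $\mathbb Z^d$. Let $R^a$ be the same operator for $H$ restricted to $\Lambda_a^+$, extended by zero. Define

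$$R_{aa'}=\chi_aR^a\chi_{a'},\qquad S_a=\sum_{a'}\big(R_{aa'}R_{aa'}^\dagger+R_{a'a}^\dagger R_{a'a}\big).$$

Only $|a-a'|\le1$ contributes. Given $0<\epsilon<1$ and a positive integer $k$, call the cell $a$ *good* if $\theta_a\le\epsilon$ and $\mathrm{tr}\,S_a\le k\epsilon^2$.

Let $\Pi_a$ project on the eigenvectors of $S_a$ with eigenvalues above $\epsilon^2$. For a good cell its rank is at most $k$. Orthonormalize the columns of $\Pi_a$ in lexicographic order, keep the first $k$ vectors, and add zero vectors if there are fewer. Let $T_{aa'}$ be the $k\times k$ matrix of $R_{aa'}$ between these vectors. Its entries have modulus at most one.

The *label* of $a$ records whether $a$ is good, together with the $3^d$ matrices $T_{aa'}$. Their real and imaginary parts are rounded down to multiples of $\epsilon/k$. The label is a fixed function of the disorder in the cells with $|a'-a|\le3$. The number of its possible values is at most

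$$N_{\rm lab}=2\,(2k/\epsilon+2)^{2\cdot3^dk^2},\tag{12}$$

regardless of the size of the cell.

Suppose that all cells are good. For any $f$, the function $\chi_a^+(R-R^a)f$ is admissible in the definition of $\theta_a$ or is zero. Hence

$$\|\chi_a(R-R^a)f\|^2\le2\epsilon^2\big(\|\chi_a^+Rf\|^2+\|\chi_a^+f\|^2\big).$$

Summing over $a$ gives $\|R-\sum R_{aa'}\|\le2\cdot3^{d/2}\epsilon$. By the definition of $\Pi_a$, both $(1-\Pi_a)R_{aa'}$ and $R_{aa'}(1-\Pi_{a'})$ have norm at most $\epsilon$. An operator with $3^d$ block diagonals has norm at most $3^d$ times that of its largest block. Thus

$$\Big\|R-\sum_{a,a'}\Pi_aR_{aa'}\Pi_{a'}\Big\|\le4\cdot3^d\epsilon .\tag{13}$$

Up to zero direct summands, the sum in (13) is unitarily equivalent to the block matrix $T=(T_{aa'})$.

The gap is detected by the functional $\sigma(O)=\min\{1,\inf_{\|f\|=1}\|(O-i)f\|\}$. It is unchanged by unitary equivalence and by zero direct summands, and $|\sigma(O)-\sigma(O')|\le\|O-O'\|$. Since $\eta/(\lambda-z)-i=-i(\lambda-E)/(\lambda-z)$, we have

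$$\sigma(R)=\frac{D}{\sqrt{D^2+\eta^2}}.\tag{14}$$

Now let two configurations carry the same labels in all cells, and let all cells be good. Then $\|T-T'\|\le\sqrt2\cdot3^d\epsilon$, and (13) yields

$$|\sigma(R)-\sigma(R')|\le10\cdot3^d\epsilon .\tag{15}$$

The two potentials need not resemble each other at any site.

The third step bounds the probability of a periodic pattern of labels. Suppose that a given pattern of $32^d$ labels occurs in a sample of size $\ell$ with probability $\rho>0$. We claim that in a sample of size $L=M\ell$

$$\mathrm{Prob}\{\text{the pattern is repeated periodically}\}\ge\rho^{(3M)^d}.\tag{16}$$

Neighboring labels are correlated, so probabilities cannot simply be multiplied. We use the entropy method developed for counting graph homomorphisms [16].

Consider first the repetition in one direction. Cut the 32 layers of cells into slabs of 11, 11 and 10 layers, and denote their disorder by $X,Y,Z$. A label involves seven consecutive layers, hence at most two adjacent slabs. The pattern therefore amounts to three conditions, on the pairs $(X,Y)$, $(Y,Z)$ and $(Z,X)$. Its $M$-fold repetition imposes the same conditions on $(X_j,Y_j)$, $(Y_j,Z_j)$ and $(Z_j,X_{j+1})$, where the $3M$ slabs are independent and $X_{M+1}=X_1$.

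Let $Q$ be the law of $(X,Y,Z)$ conditioned on the pattern. Its entropy relative to the unconditioned law is $\ln(1/\rho)$. We construct a law for the $3M$ slabs by drawing $(X_1,Y_1,Z_1)$ from $Q$ and then, for $j=1,\dots,M-1$, drawing in turn

$$\begin{aligned}
Y_{j+1}&\ \text{ from }\ Q(\,\cdot\mid X=X_1,\ Z=Z_j),\\
X_{j+1}&\ \text{ from }\ Q(\,\cdot\mid Y=Y_{j+1},\ Z=Z_j),\\
Z_{j+1}&\ \text{ from }\ Q(\,\cdot\mid X=X_1,\ Y=Y_{j+1}).
\end{aligned}$$

By induction each of the triples $(X_1,Y_{j+1},Z_j)$, $(X_{j+1},Y_{j+1},Z_j)$ and $(X_1,Y_{j+1},Z_{j+1})$ has law $Q$. All required conditions then hold with probability one, including the condition on $(Z_M,X_1)$ which closes the ring.

By the chain rule, each later draw adds to the relative entropy $\ln(1/\rho)$ minus the nonnegative relative entropy of a two-slab marginal of $Q$. The total is at most $(3M-2)\ln(1/\rho)$. By Jensen's inequality, an event which is certain under a law of relative entropy $\mathcal S$ has probability at least $e^{-\mathcal S}$ under the reference law. The repeated pattern thus has probability at least $\rho^{3M}$.

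The elongated sample again has independent disorder and is 32 cells wide in the remaining directions. Applying the same argument to each direction in turn proves (16).

To finish the proof of (i), put $\epsilon=\delta/(50\cdot3^d\eta)$, which equals $cp/K$. Translation invariance, the identity $R^aR^{a\dagger}=\mathrm{Im}\,R^a$ and Eq. (8) give

$$\langle\mathrm{tr}\,S_a\rangle=2\big\langle\|\chi_aR^a\|_2^2\big\rangle\le\frac{2\pi qK}{W}.$$

By this bound, Eq. (10) and Markov's inequality, a sample of size $\ell$ contains a cell which is not good with probability at most

$$\frac{CB\,K^{3-n/d}}{p^2}+\frac{CK^3}{kp^2}.$$

This is below $p/4$ if we choose

$$K=C\,(B/p^3)^{d/(n-3d)},\qquad k=\lceil C(K/p)^3\rceil\tag{17}$$

with large enough constants. We may also assume $\delta\le\eta$. The requirement $\eta\le1$ means $\ell\ge32K^{1/d}$. None of $K,\epsilon,k$ depends on $\ell$.

Combining this with (9), we find that with probability at least $p/4$ all cells are good and $D_\ell\ge\delta$. Some pattern of labels occurs together with this event with probability at least $\rho_0=p/(4N_{\rm lab}^{32^d})$. Fix one such sample and use its crystal as a reference. By (14) it has $\sigma\ge\delta/(\sqrt2\,\eta)$.

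By (16), a crystal of period $L$ carries the same labels as the reference with probability at least $\rho_0^{(3L/\ell)^d}$. In that case (14) and (15) give

$$\frac{D_L}{\eta}\ge\sigma(R)\ge\Big(\frac1{\sqrt2}-\frac15\Big)\frac\delta\eta>\frac{\delta}{2\eta}.$$

This is (5), with $A=\max\{3^d\ln(1/\rho_0),\,32K^{1/d}\}$. By (12) and (17), $A\le C(K/p)^7$, which is bounded by a power of $B/p$.

We turn to (ii). The upper bound on $\langle\mathcal N\rangle$ follows from (8). For the other two bounds we adapt the block argument of Hislop and Müller [17]. Let $\Gamma$ be a cube of side $r=17d$ in the sample, and put $w=\max(2d,E_0)$. Call $V_y$ low if $V_y<-w$, and high if $V_y>w$. Each case has probability $p_0=1/2-w/W>0$.

The hopping term of the isolated block has a symmetric spectrum inside $[-2d,2d]$. For $|E|\le E_0$, at least half of its $qr^d$ eigenvalues therefore lie within $w$ of $E$. Switching all $V_y$ in the isolated block from low to high moves at least $qr^d/2$ levels across $E$. The bonds joining $\Gamma$ to the rest form a perturbation of rank at most $4dqr^{d-1}$. In the full sample the switch thus lowers $N(E)$ by at least $qr^d/2-8dqr^{d-1}>0$, and so by at least one.

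Draw the low and high values independently from the conditional uniform laws, and switch one site at a time. The drop at site $y$ is at most $\xi_y(E)$, evaluated in the intermediate configuration. The law of that configuration has density at most $p_0^{-r^d}$ with respect to the original law. Hence $\sum_{y\in\Gamma}\langle\xi_y(E)\rangle_\Gamma\ge p_0^{r^d}$, where only the potential in $\Gamma$ is averaged. By (8), the quantity $\mathcal N_\Gamma=\mathrm{tr}[\chi_\Gamma\mathbf 1_U(H)]$ obeys

$$\langle\mathcal N_\Gamma\rangle_\Gamma\ge c|U|\tag{18}$$

for every choice of the remaining disorder. Summing over $\lfloor L/r\rfloor^d$ disjoint blocks gives the lower bound on $\langle\mathcal N\rangle$.

Any change of the potential in $\Gamma$ has rank at most $qr^d$, and changes $\mathcal N$ by at most that amount. So for $\tau\ge0$ we have $e^{-\tau\mathcal N}\ge e^{-\tau qr^d}\langle e^{-\tau\mathcal N}\rangle_\Gamma$. Together with (18), this shows that $F(\tau)=\langle e^{-\tau\mathcal N}\rangle$ satisfies

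$$-F'(\tau)\ge\sum_\Gamma\big\langle\mathcal N_\Gamma\,e^{-\tau\mathcal N}\big\rangle\ge cL^d|U|\,e^{-\tau qr^d}F(\tau).$$

Differential inequalities of this kind are familiar from size-bias couplings [18]. Integrating from $0$ to $\infty$, where $F=\mathrm{Prob}\{\mathcal N=0\}$, completes the proof of (6).

It remains to pass from empty intervals to spacings. Constants may now depend on $B,p,\ell_0$. Put $u=s\Delta$. By (6), $cs\le L^du\le Cs$, and the range of $s$ in (7) ensures $u\le c_0|J|$.

If $\lambda_j\in J$ is followed by a spacing larger than $u$, then $[E,E+u/2]$ is empty for all $E\in(\lambda_j,\lambda_j+u/2)$. These ranges of $E$ are disjoint for different $j$. We integrate over $E$ and use (6), with a slightly larger $E_0$, to obtain

$$\tfrac12u\,N_JI(s)\le2|J|\,e^{-cs}.$$

Thus $I(s)\le(4/s)e^{-cs}$, which is the upper bound in (7).

For the lower bound take the largest power of two $\ell$ with $pW/(8q\ell^d)\ge u$. For large $s_0$ and small $c_0$ it lies between $\max(A,\ell_0,32)$ and $L$, and $(L/\ell)^d\le Cs$. By (5), for every $E\in J$,

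$$\mathrm{Prob}\{D_L(E)\ge u\}\ge e^{-Cs}.\tag{19}$$

Choose a constant $h$ so large that, by (6), the interval $[E-hu,E]$ is empty with probability at most $\frac12e^{-Cs}$. Take $c_0\le1/(2h)$, and let $E$ lie in the upper half of $J$. With probability at least $\frac12e^{-Cs}$, the last level below $E$ then lies in $[E-hu,E]\subset J$ and is followed by a spacing of at least $2u$. A given level plays this role for a set of energies $E$ of measure at most $hu$. Integration over $E$ gives

$$hu\,N_JI(s)\ge\tfrac14|J|\,e^{-Cs}.$$

Hence $I(s)\ge e^{-Cs}/(4hs)$, and (7) is proved.

The gaps counted in (19) stay open under every twist of the boundary conditions. For such gaps condition (4) is also necessary, since (19) at one fixed $s$ and all sizes implies it. Given (3), a size-independent probability of a band gap of *any* width is therefore equivalent to an exponential law for band gaps of *large* width.

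In conclusion, we have derived the exponential tail of the critical spacing distribution for the Anderson Hamiltonian itself, from the $t^{1/d}$ spreading of wave packets and a nonvanishing probability of a band gap. Under these two conditions the numerical estimate $\alpha=1.0\pm0.1$ of Ref. [5] becomes the exact value $\alpha=1$, in all three symmetry classes. The exponent $1+1/(d\nu)$ is then excluded, and so is any logarithmic factor multiplying $s$ in (1). A faster decay would require $B/p$ to be unbounded as the scale grows, and a slower one is impossible in any case. A proof of (3) and (4) at the transition, the convergence of $-\ln I(s)/s$, and the value $A_c\approx1.9$ remain open.

---

[1] B. L. Altshuler, I. Kh. Zharekeshev, S. A. Kotochigova, and B. I. Shklovskii, Sov. Phys. JETP **67**, 625 (1988).

[2] B. I. Shklovskii, B. Shapiro, B. R. Sears, P. Lambrianides, and H. B. Shore, Phys. Rev. B **47**, 11487 (1993).

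[3] A. G. Aronov, V. E. Kravtsov, and I. V. Lerner, JETP Lett. **59**, 40 (1994), cond-mat/9402027; V. E. Kravtsov, I. V. Lerner, B. L. Altshuler, and A. G. Aronov, Phys. Rev. Lett. **72**, 888 (1994).

[4] S. N. Evangelou, Phys. Rev. B **49**, 16805 (1994); I. Varga, E. Hofstetter, M. Schreiber, and J. Pipek, Phys. Rev. B **52**, 7783 (1995).

[5] I. Kh. Zharekeshev and B. Kramer, Phys. Rev. Lett. **79**, 717 (1997), cond-mat/9706255.

[6] K. A. Muttalib, Y. Chen, M. E. H. Ismail, and V. N. Nicopoulos, Phys. Rev. Lett. **71**, 471 (1993); M. Moshe, H. Neuberger, and B. Shapiro, Phys. Rev. Lett. **73**, 1497 (1994); S. M. Nishigaki, Phys. Rev. E **59**, 2853 (1999).

[7] E. Cuevas, Europhys. Lett. **67**, 84 (2004), cond-mat/0310774.

[8] A. G. Aronov and A. D. Mirlin, Phys. Rev. B **51**, 6131 (1995); J. T. Chalker, V. E. Kravtsov, and I. V. Lerner, JETP Lett. **64**, 386 (1996).

[9] N. Minami, Commun. Math. Phys. **177**, 709 (1996); F. Germinet and F. Klopp, arXiv:1011.1832.

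[10] F. Yang and J. Yin, arXiv:2612.36895.

[11] F. Wegner, Z. Phys. B **25**, 327 (1976); for higher moments see B. Huckestein and R. Klesse, cond-mat/9705056.

[12] T. Ohtsuki and T. Kawarabayashi, J. Phys. Soc. Jpn. **66**, 314 (1997), cond-mat/9701013 (second moment, all three classes); B. Huckestein and R. Klesse, Phys. Rev. B **59**, 9714 (1999).

[13] J. T. Edwards and D. J. Thouless, J. Phys. C **5**, 807 (1972).

[14] C. M. Canali, C. Basu, W. Stephan, and V. E. Kravtsov, Phys. Rev. B **54**, 1431 (1996); J. Šuntajs, T. Prosen, and L. Vidmar, arXiv:2103.05680.

[15] F. Wegner, Z. Phys. B **44**, 9 (1981).

[16] S. Kopparty and B. Rossman, arXiv:1004.2485; D. Conlon, J. H. Kim, C. Lee, and J. Lee, arXiv:1510.06533; J. Lee, arXiv:1707.02916.

[17] P. D. Hislop and P. Müller, Proc. Amer. Math. Soc. **136**, 2887 (2008), arXiv:0705.1707.

[18] S. Ghosh and L. Goldstein, Probab. Theory Relat. Fields **149**, 271 (2011); R. Arratia and P. Baxendale, Probab. Theory Relat. Fields **162**, 411 (2015).
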